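\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\sU}{\mathsf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Vanishing viscosity limit for arbitrary positive wall speed]{Vanishing viscosity limit of the stationary Navier--Stokes equations in an expanding annulus with arbitrary positive wall speed}
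\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the Prandtl--Batchelor expansion for the 2D stationary Navier--Stokes equations in an annulus of unit width with one wall at rest. The angular speed of the other wall is an arbitrary smooth positive function, whereas earlier results require it to be close to a constant. The admissible range of the viscosity does not shrink as the annulus expands, and the solution is unique among flows with the same boundary layer structure. The main step is a linear stability estimate around a boundary layer of large amplitude. A weighted positivity estimate and the energy estimate control the solution up to compact terms. These terms are removed by a Liouville theorem for the linearized periodic Prandtl equation, which holds for every positive profile.
\end{abstract}

\maketitle

\section{Introduction}

Let $r_0>0$ and $\{r_s,r_m\}=\{r_0,r_0+1\}$, where $r_s$ is the radius of the wall at rest and $r_m$ is the radius of the moving wall. In the annulus $r_0<r<r_0+1$ we study
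\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\boldsymbol u\cdot\nabla\boldsymbol u+\nabla p-\nu\Delta\boldsymbol u=0,\qquad \nabla\cdot\boldsymbol u=0,\\
&\boldsymbol u|_{r=r_m}=r_m\,g(\theta)\,\boldsymbol e_\theta,\qquad \boldsymbol u|_{r=r_s}=0 .
\end{aligned}\right.
\end{equation}
Here $\nu>0$ is the viscosity, the pressure is single valued, and $g$ is a smooth positive function on $\T=\R/2\pi\mathbb Z$. We write $\boldsymbol u=u\boldsymbol e_\theta+v\boldsymbol e_r$.

As $\nu\to0$, the Prandtl--Batchelor theory and the Batchelor--Wood formula predict the Taylor--Couette flow $u^e(r)\boldsymbol e_\theta$ with
\begin{equation}\label{ue}
u^e(r)=\frac{\Lambda r_m^2}{r_m^2-r_s^2}\Big(r-\frac{r_s^2}{r}\Big),\qquad \Lambda=\Big(\frac1{2\pi}\int_\T g^2\Big)^{1/2}.
\end{equation}
The layer at the moving wall is governed by the periodic Prandtl problem for $(x,Y)\in\T\times\R_+$,
\begin{equation}\label{prandtl}
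\sU\sU_x-\Pi_x\sU_Y=\sU_{YY},\qquad \Pi=\int_0^Y\sU\,dY',\qquad \sU(x,0)=g(x),\quad \sU(x,\infty)=\Lambda .
\end{equation}
By Proposition \ref{propprandtl}, it has exactly one positive solution for which $\sU-\Lambda$ decays rapidly with all derivatives. Put
\[
u_p(\theta,r)=r_m\Big[\sU\Big(\theta,\frac{|r-r_m|}{\sqrt\nu}\Big)-\Lambda\Big].
\]
Our main result reads as follows.

\begin{theorem}\label{thmain}
Let $r_*>0$, and let $\mathscr G$ be a bounded subset of $C^\infty(\T)$ with $\inf_{g\in\mathscr G}\min g>0$. There are $\nu_0,C>0$, depending only on $r_*$ and $\mathscr G$, with the following property. For all $g\in\mathscr G$, $r_0\ge r_*$, $\nu\in(0,\nu_0]$, and either choice of the moving wall, \eqref{ns} has a smooth solution such that
\begin{equation}\label{estimain}
\|u-u^e-u_p\|_{L^\infty}\le Cr_0\sqrt\nu,\qquad \|v\|_{L^\infty}\le C\sqrt\nu,\qquad u\ge C^{-1}r_0|r-r_s| .
\end{equation}
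If $g$ is not constant, then also $\|v\|_{L^\infty}\ge c\sqrt\nu$ for $\nu\le\nu_1$, where $c,\nu_1>0$ may depend on $g$ but not on $r_0$.
\end{theorem}

The solution is unique in a class of flows defined by pointwise boundary layer bounds. See Definition \ref{defadm} and Proposition \ref{propunique}.

\begin{remark}
Pan, Zhao and Zhao \cite{PZZ} consider \eqref{ns} with $\nu=\epsilon^2$, $r_0\ge100$ and $g=\omega+\delta f$, where $\omega>0$ is a constant and $\delta$ is sufficiently small. They bound both norms in \eqref{estimain} by $C\epsilon r_0$. Theorem \ref{thmain} contains their theorem and strengthens it in four ways.
\begin{enumerate}
\item No smallness of $\delta$ is needed. The ratio $\max g/\min g$ may be arbitrarily large.
\item The threshold $\nu_0$ is independent of $r_0$, so one may let $r_0\to\infty$ at a fixed viscosity. The fixed point argument in \cite[Section 5]{PZZ} closes when $\epsilon r_0^2$ is small.
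\item Every radius $r_0>0$ is allowed, whichever wall moves. In \cite{PZZ} a moving inner wall requires $r_0$ to be large.
\item The bound for $v$ has no factor $r_0$, and it is sharp.
\end{enumerate}
\end{remark}

\begin{remark}
Negative $g$ is covered by reflection. Taking $m\equiv1$, $\kappa=1$ and $U_0=\Lambda y$ in Section \ref{sec2}, the same proof removes the smallness assumption from the theorem of Fei, Pan and Zhao \cite{FPZ} on the periodic strip. We do not treat wall speeds which vanish somewhere, and we do not claim uniqueness among all solutions of \eqref{ns}.
\end{remark}

The selection of constant vorticity in a region of closed streamlines goes back to Prandtl \cite{Pr} and Batchelor \cite{Ba}. The value of the constant for a circular wall is due to Batchelor \cite{Ba} and Wood \cite{Wo}. See Gui--Xie--Xu \cite{GXX} for a recent selection theorem. The periodic boundary layer was constructed for small mismatch by Kim \cite{Kim} on a disk and by Drivas--Iyer--Nguyen \cite{DIN} on more general domains. For flows with inflow and outflow, steady Prandtl expansions were justified by Guo--Nguyen \cite{GN} over a moving plate, and by Guo--Iyer \cite{GI} and Gao--Zhang \cite{GZ} over a plate at rest.

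For closed streamlines, Fei--Gao--Lin--Tao constructed Navier--Stokes solutions with the predicted behavior on a disk \cite{FGLT1} and on an annulus \cite{FGLT2}. Later works treat a wall at rest \cite{FPZ,PZZ}, a point vortex \cite{CFLZ}, counter-moving walls \cite{JT} and Navier friction conditions \cite{CWW}. In each of these papers the wall speed is a small perturbation of a constant whenever a boundary layer is present at leading order. Large data are allowed in \cite[Theorem 1.1]{CWW}, but there the slip length is so large that the leading layer vanishes.

We now describe the proof. Below, $x=\theta$, the variable $y\in(0,1)$ is a logarithmic distance from the wall at rest, $\e\approx\sqrt\nu$, and $\phi$ is the stream function of the error.

\smallskip
{\noindent\bf Construction of an approximate solution.}
We follow the scheme of \cite{FGLT2,FPZ,PZZ}. It has a core of constant vorticity, a Prandtl layer of width $\e$, and the weak layer of width $\e^{2/3}$ used in \cite{FPZ}. In von Mises variables the Prandtl equation is a nondegenerate porous medium equation, so its solvability for large data follows from classical parabolic theory. Its linearization is $(h/\sU)_x-h_{zz}$. This operator is coercive against $-\p_x^{-1}h$ for every positive $\sU$. The multiplier is a periodic version of Oleinik's test function for the porous medium equation, see \cite[Chapter 5]{Va}.

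\smallskip
{\noindent\bf $H^1$ stability estimate of the linearized equations.}
As in \cite{GN,FGLT1,FPZ,PZZ}, we combine a positivity estimate for a norm $P$ of the tangential derivatives with an energy estimate for a viscous norm $E$. In \cite{FPZ,PZZ} these read $P^2\ls\delta E^2+\cdots$ and $E^2\ls P^2+\cdots$, and they close because $\delta$ is small. We prove instead
\[
P\ls E+\cdots,\qquad E^2\ls (E+P)K+\cdots,
\]
where $K$ is compact relative to $E+P$ as $\e\to0$. In the Prandtl layer our multiplier is the quotient of Guo--Nguyen \cite{GN}. Near the wall at rest it is regularized at the intermediate scale $\sqrt\e$, which rules out concentration there. We then remove $K$ by contradiction. A compactness argument with test functions constant on streamlines was used by Jia--Tao \cite{JT} to handle an interior zero of the shear for small data, and we treat the core in the same spirit. The limit inside the large layer is handled by the Liouville theorem in Proposition \ref{proplinP}.

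\smallskip
{\noindent\bf Higher order estimates and continuation.}
As $r_0\to\infty$ the tangential viscosity disappears and the problem becomes quasilinear. We therefore prove the linear estimate for a whole class of background flows, and apply it with the unknown solution as background. A continuity argument then gives existence uniformly in $r_0$.

\smallskip
We write $\|\cdot\|$ for the $L^2$ norm, $\bar f$ for the mean of $f$ in $x$, $f_{\ne}=f-\bar f$, and $\jb t=(1+t^2)^{1/2}$. The class $\cS$ consists of the smooth functions on $\T\times[0,\infty)$ which, with all their derivatives, decay faster than any power. Constants in $\ls$, $\approx$ and $O(\cdot)$ may depend on $r_*$, $\mathscr G$, the orders of derivatives and expansions, and the number $M$ of Definition \ref{defadm}. They never depend on $\e$, $r_0$ or $g\in\mathscr G$.

Section \ref{sec2} reformulates the problem and states the properties of the approximate solution. Section \ref{sec3} proves the linear estimate, Section \ref{sec4} the higher order estimates, and Section \ref{sec5} the theorem. Section \ref{sec6} and the Appendix, which do not use Sections \ref{sec3}--\ref{sec5}, contain the boundary layer analysis and the construction of the approximate solution.

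\section{Preliminaries}\label{sec2}

\subsection{Stream function formulation}
Set
\[
\kappa=\log\frac{r_m}{r_s},\qquad x=\theta,\qquad r=r_se^{\kappa y},\qquad \e=\frac{\sqrt\nu}{|\kappa|r_m},\qquad m(y)=e^{-2\kappa y}.
\]
The annulus becomes $\Omega=\T\times(0,1)$. Since $(r_0+1)^{-1}\le|\kappa|\le r_0^{-1}$, we have $0<|\kappa|\le r_*^{-1}$ and $\e\approx\sqrt\nu$. From now on
\[
\nabla=(\kappa\p_x,\p_y),\qquad \Delta=\kappa^2\p_x^2+\p_y^2,\qquad \{f,h\}=f_yh_x-f_xh_y,
\]
and integrals are over $\Omega$ unless the context indicates otherwise. For functions of a layer variable, the bracket is taken with that variable in place of $y$. We look for a solution in the form
\begin{equation}\label{uv}
u=\frac{r_m^2}{r}\psi_y,\qquad v=-\frac{\kappa r_m^2}{r}\psi_x .
\end{equation}
Its vorticity is a constant multiple of $\omega=m\Delta\psi$, and the boundary conditions are
\begin{equation}\label{bc}
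\psi_x=\psi_y=0\ \text{ on }y=0,\qquad \psi_x=0,\ \ \psi_y=g\ \text{ on }y=1 .
\end{equation}
The stream functions of divergence free $H^1_0$ fields form the space
\[
\cH=\{\xi\in H^2(\Omega):\ \xi_x=\xi_y=0\text{ on }y=0,\ \ \xi=\xi_y=0\text{ on }y=1\}.
\]
Testing \eqref{ns} with these fields, we see that \eqref{ns}, with a single valued pressure, is equivalent to \eqref{bc} together with
\begin{equation}\label{weak}
\jb{\cF(\psi),\xi}:=\e^2\int\omega\,\Delta\xi+\int\omega\,\{\psi,\xi\}=0\qquad\text{for all }\xi\in\cH .
\end{equation}
In the interior this says $\e^2\Delta\omega=\{\psi,\omega\}$. For $\phi\in\cH$ and $w=m\Delta\phi$, the linearization at $\psi$ is
\begin{equation}\label{lin}
\jb{L_\psi\phi,\xi}=\e^2\int w\,\Delta\xi+\int w\,\{\psi,\xi\}+\int\omega\,\{\phi,\xi\}.
\end{equation}
Since $\cF$ is quadratic,
\begin{equation}\label{midpoint}
\cF(\psi+\phi)-\cF(\psi)=L_{\psi+\phi/2}\,\phi .
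\end{equation}
For $\phi,\xi\in\cH$, integration by parts gives
\begin{equation}\label{basic}
\|\nabla^2\phi\|=\|\Delta\phi\|,\qquad \int\{\phi,\xi\}=0 .
\end{equation}
Denote by $\xi(0)$ the constant value of $\xi\in\cH$ on $y=0$. Test functions and forces are measured by
\[
\|\xi\|_\cY=\|\sqrt y\,\nabla\xi\|+|\xi(0)|,\qquad \|F\|_*=\sup\{\jb{F,\xi}:\ \xi\in\cH,\ \|\xi\|_\cY\le1\}.
\]

\subsection{Admissible flows and the approximate solution}
Let
\[
d=1-y,\qquad Y=\frac d\e,\qquad \eta=\frac{y}{\e^{2/3}},\qquad U_0(y)=\Lambda\frac{e^{2\kappa y}-1}{e^{2\kappa}-1}.
\]
Then $u^e=r_m^2U_0/r$ and $U_0\approx y$, and $a:=mU_0'$ is a constant with $a\approx1$. In the limit $\kappa=0$ we read $U_0=\Lambda y$. Fix a smooth function $\chi_1(y)\in[0,1]$ which vanishes for $y\le2/3$ and equals $1$ for $y\ge3/4$. Put $\chi_0(y)=\chi_1(1-y)$ and
\[
B(x,y)=1+\chi_1(y)\big(\Lambda^{-1}\sU(x,Y)-1\big).
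\]
By Proposition \ref{propprandtl},
\begin{equation}\label{Best}
B\approx1,\qquad |\p_x^i\p_y^j(B-1)|\ls\e^{-j}\jb Y^{-l}\quad\text{for all }i,j,l\ge0 .
\end{equation}

\begin{definition}\label{defadm}
The class $\cA_M$ consists of all $\psi\in C^\infty(\overline\Omega)$ satisfying \eqref{bc} for which $Z=\psi_y-U_0B$ and $\omega=m\Delta\psi$ obey
\begin{align}
|\p_x^i\p_y^jZ|&\le M\e\big(1+\e^{-2j/3}\jb\eta^{-3}+\e^{-j}\jb Y^{-3}\big)\qquad(i+j\le3,\ j\le2),\label{A1}\\
|\omega_x|+|\omega_y|&\le M\e^2(yd)^{-4}.\label{A2}
\end{align}
\end{definition}

The class $\cA_M$ is convex. The next proposition is proved in Section \ref{sec6}.

\begin{proposition}\label{propapp}
For every integer $n\ge1$ there is $M_0$ such that for each $\e\in(0,1]$ one can find $\psi^a\in\cA_{M_0}$, a smooth function $R$ and a number $\gamma$ with
\begin{gather}
|\p_x^i\p_y^j\psi^a|\ls1+\e^{1-j}\qquad(i,j\ge0),\label{psia}\\
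\jb{\cF(\psi^a),\xi}=\int R\,\xi+\gamma\,\xi(0)\quad(\xi\in\cH),\qquad \|R\|_{C^n}+|\gamma|\ls\e^n .\label{resid}
\end{gather}
\end{proposition}

\begin{lemma}\label{lemdetail}
Let $\psi\in\cA_M$, $U=\psi_y$ and $V=-\psi_x$. Then
\begin{gather}
|\p_x^i\p_y^jZ|\ls\e(yd)^{-j}\qquad(i+j\le3,\ j\le2),\label{Z1}\\
y^{-1}(|Z|+|Z_{xx}|)+|Z_y|\ls\e^{1/3},\qquad |Z_{yy}|\ls\e^{1/6}y^{-3/4}\qquad(y\le1/2),\label{Z2}\\
|V|+|V_x|+|V_{xx}|\ls\e y,\qquad |U_x|+|U_{xx}|\ls\e+\jb Y^{-4}\ls\e d^{-1},\label{UV}\\
|\omega_x|\ls\e y^{-1}d^{-2},\qquad |\omega_y-mU_0B_{yy}|\ls\e d^{-2}+\e^{1/6}y^{-3/4}.\label{om}
\end{gather}
\end{lemma}

\begin{proof}
Both \eqref{Z1} and \eqref{Z2} follow from \eqref{A1}. For \eqref{Z2} we also use $Z(x,0)=0$ and $\e^{-1/3}\eta^{-3/4}=\e^{1/6}y^{-3/4}$. Next, $U=U_0B+Z$ and $V=-\int_0^yU_x$, so \eqref{UV} follows from \eqref{Best} and \eqref{Z1}. Finally,
\begin{equation}\label{omform}
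\omega=a+m\big[(U_0(B-1))_y+Z_y-\kappa^2V_x\big].
\end{equation}
Differentiating this identity and using $|\p_x^i(B-1)|+|\p_x^iB_y|\ls\e d^{-2}$ and $V_{xy}=-U_{xx}$ gives \eqref{om}.
\end{proof}

We shall use the classical Hardy inequalities
\begin{align}
\int_0^1\frac{f^2}{(yd)^2}\,dy&\le C\int_0^1f_y^2\,dy&&\text{if }f(0)=f(1)=0,\label{H1}\\
\int_0^1y^\beta f^2\,dy&\le\frac4{(1+\beta)^2}\int_0^1y^{\beta+2}f_y^2\,dy&&\text{if }f(1)=0,\ \beta>-1.\label{H2}
\end{align}

\section{$H^1$ stability estimates for the linearized equations}\label{sec3}

Introduce the weights
\[
\lambda=\sqrt\e,\qquad s=mU_0,\qquad \mu_0=(s^2+\lambda^2)^{-1/2},\qquad \rho=s\mu_0,\qquad \varpi=\frac1{(y+\lambda)d}.
\]
Since $s'=am\approx1$, we have $s\approx y$, $\rho\approx y/(y+\lambda)$ and $|\mu_0^{(j)}|\ls(y+\lambda)^{-1-j}$. For $\phi\in\cH$ define
\[
E=\e\|\Delta\phi\|,\qquad P=\Big(\int\rho|\nabla\phi_x|^2+\varpi^2\phi_x^2\Big)^{1/2},\qquad N=E+P .
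\]

\begin{proposition}\label{proplinear}
For every $M$ there is $\e_1>0$, depending only on $M$, $r_*$ and $\mathscr G$, such that for $\e\le\e_1$, $\psi\in\cA_M$ and smooth $\phi\in\cH$,
\begin{equation}\label{linest}
E+P\ls\e^{-1}\|L_\psi\phi\|_* .
\end{equation}
In particular, $\|\Delta\phi\|+\|\phi_x\|\ls\e^{-2}\|L_\psi\phi\|_*$.
\end{proposition}

Throughout this section $\psi\in\cA_M$, $\phi\in\cH$ is smooth, and $\e$ is small. By \eqref{basic}, \eqref{H1} and the Poincar\'e inequality in $x$,
\begin{equation}\label{elem}
\e\Big\|\frac{\phi_y}{yd}\Big\|\ls E,\qquad \|\sqrt\rho\,\phi_{\ne,y}\|+\|\varpi\phi_{\ne}\|\ls P,\qquad \|\phi_{\ne,y}\|\ls\lambda^{-1/2}N .
\end{equation}
For the third bound, use the first one on $y<\e$, and use the second one on $y>\e$, where $\rho\gtrsim\lambda$.

\subsection{The positivity estimate}
The large layer enters the principal part through the following quadratic form. It is coercive regardless of the size of $B-1$.

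\begin{lemma}\label{lemray}
For smooth $f$ vanishing on both walls,
\[
\mathcal Q(f):=\int\rho|\nabla f|^2+\Big(\rho\frac{B_{yy}}B-\frac{\rho''}2\Big)f^2\ \gtrsim\ \int\rho|\nabla f|^2+\varpi^2f^2 .
\]
\end{lemma}

\begin{proof}
Let $q=f/B$. Expanding $B^2q_y^2=(f_y-fB_y/B)^2$ and integrating by parts gives
\[
\mathcal Q(f)=\int\rho B^2q_y^2+\kappa^2\rho f_x^2-\Big(\rho'\frac{B_y}B+\frac{\rho''}2\Big)f^2 .
\]
Here
\[
\rho'=\lambda^2\mu_0^3s',\qquad -\rho''=3\lambda^2s\mu_0^5(s')^2-\lambda^2\mu_0^3s''.
\]
The first term of $-\rho''$ is nonnegative, and it is $\gtrsim\lambda^{-2}$ for $\lambda<y<2\lambda$. The second is $O(\lambda\varpi^2)$. Also $|\rho'B_y|\ls\lambda^2/d$, because $B_y=0$ for $y\le2/3$. Hence
\begin{equation}\label{ray1}
\mathcal Q(f)\ge cD+\int\kappa^2\rho f_x^2-C\lambda\int\varpi^2f^2,\qquad D:=\int\rho q_y^2+\lambda^{-2}\int_{\lambda<y<2\lambda}q^2 .
\end{equation}
Let $\vartheta(y)$ vanish for $y\le\lambda$ and equal $1$ for $y\ge2\lambda$, with $|\vartheta'|\ls\lambda^{-1}$. Apply \eqref{H1} to $\vartheta q$, and \eqref{H2} with $\beta=0$ to $(1-\vartheta)q$. Since $y^2/\lambda^2\ls\rho$ for $y\le2\lambda$, we get
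\[
\int\varpi^2q^2\ls\int|(\vartheta q)_y|^2+\lambda^{-2}\int y^2|((1-\vartheta)q)_y|^2\ls D .
\]
As $|f_y|\ls|q_y|+|q|/d$, it follows that $\int\rho f_y^2+\varpi^2f^2\ls D$. The negative term in \eqref{ray1} is absorbed for small $\lambda$.
\end{proof}

\begin{lemma}\label{lempos}
We have $P\ls E+\e^{-1/4}\|L_\psi\phi\|_*$.
\end{lemma}

\begin{proof}
Put $f=\phi_x$, $\mu=\mu_0/B$ and $\xi=\mu f$. Both $\xi$ and $\xi_y$ vanish on both walls, so $\xi\in\cH$. From \eqref{Best}, $|\mu_0'|\ls\rho\mu_0^2$ and $\e\mu_0^2\le1$ we have
\begin{equation}\label{mu}
|\mu_x|\ls1,\qquad \e|\nabla\mu|\ls\rho,\qquad \e|\Delta\mu|\ls\varpi,\qquad |\nabla\mu|\ls\frac{\varpi}{y+\lambda}.
\end{equation}
Consequently
\begin{equation}\label{xi}
\|y\xi_y\|+\|\xi/d\|\ls P,\qquad \|\xi\|_\cY\ls\lambda^{-1/2}P .
\end{equation}
Let $\sigma=mU\mu=\rho+m\mu Z$. Integration by parts yields
\begin{align*}
\int w\{\psi,\xi\}&=-\int\sigma f\Delta f-\int wU_x\xi+\int wV\xi_y,\\
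\int\omega\{\phi,\xi\}&=\int\mu\,\omega_yf^2-\int\omega_x\phi_y\xi,
\end{align*}
and $-\int\sigma f\Delta f=\int\sigma|\nabla f|^2-\frac12\int f^2\Delta\sigma$. Therefore $\jb{L_\psi\phi,\xi}=\mathcal Q(f)+I_1+I_2+I_3$, where
\begin{align*}
I_1&=\int m\mu Z|\nabla f|^2+\int\Gamma f^2,\qquad \Gamma=\mu(\omega_y-mU_0B_{yy})-\tfrac12\Delta(m\mu Z),\\
I_2&=\int wV\xi_y-\int wU_x\xi-\int\omega_x\phi_y\xi,\qquad I_3=\e^2\int w\,\Delta(\mu f).
\end{align*}

{\noindent\bf Term $I_1$.} For $y\ge1/2$ we use \eqref{Z1}, \eqref{om} and $|\p_x^i\p_y^j\mu|\ls d^{-j}$. For $y\le1/2$ we have $\mu=\mu_0$, and we use \eqref{Z2} and \eqref{om}. In both regions
\[
|m\mu Z|\ls\e^{1/3}\rho,\qquad |\Gamma|\ls\e^{1/6}\big(\varpi^2+y^{-3/4}(y+\lambda)^{-1}\big).
\]
Apply \eqref{H2} with $\beta=-3/4$ to $h=(y+\lambda)^{-1/2}f$. This gives $\int y^{-3/4}h^2\ls\int yh_y^2\ls P^2$. Thus $|I_1|\ls\e^{1/6}P^2$.

{\noindent\bf Term $I_2$.} By \eqref{UV}, \eqref{om}, \eqref{elem} and \eqref{xi},
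\[
|I_2|\ls\e\|w\|\big(\|y\xi_y\|+\|\xi/d\|\big)+\e\Big\|\frac{\phi_y}{yd}\Big\|\,\|\xi/d\|\ls EP .
\]

{\noindent\bf Term $I_3$.} By \eqref{mu},
\[
|I_3|=\Big|-\frac{\e^2}2\int m\mu_x(\Delta\phi)^2+\e^2\int w\,(2\nabla\mu\cdot\nabla f+f\Delta\mu)\Big|\ls E^2+EP .
\]

Lemma \ref{lemray} and \eqref{xi} now give $P^2\ls E^2+EP+\lambda^{-1/2}P\|L_\psi\phi\|_*$, which proves the lemma.
\end{proof}

\subsection{The energy estimate}
Define
\[
K=\e\|\phi_y\|+\|\phi_{\ne}\|+\|\jb Y^{-2}\phi_y\| .
\]

\begin{lemma}\label{lemgarding}
We have $N\ls K+\e^{-1}\|L_\psi\phi\|_*$.
\end{lemma}

\begin{proof}
Take $\xi=\phi$ in \eqref{lin}, noting that $\|\phi\|_\cY\ls\e^{-1}E$. Since $\phi_x=\phi_y=0$ on the walls, integration by parts gives
\[
\jb{L_\psi\phi,\phi}=\e^2\int m(\Delta\phi)^2+\int c_1\phi_y^2-\kappa^2\int c_1\phi_x^2-\int c_2\phi_x\phi_y-\int s'\phi_x\phi_y,
\]
where
\[
c_1=\tfrac12\big[(mU)_x-(mV)_y\big],\qquad c_2=(m(U-U_0))_y+\kappa^2mV_x.
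\]
By \eqref{Best}, \eqref{A1} and \eqref{UV},
\[
\bar c_1=0,\qquad |c_1|\ls\e+\jb Y^{-4},\qquad |c_2|\ls\e+\e^{1/3}\jb\eta^{-3}+\e^{-1}\jb Y^{-3}.
\]
We estimate the last four integrals in turn.

Since $\bar c_1=0$, we have $\int c_1\phi_y^2=\int c_1\phi_{\ne,y}(\phi_y+\bar\phi_y)$. The region $y>\lambda$, where $\rho\approx1$, contributes $O(PK)$. In the region $y<\lambda$ we have $|c_1|\ls\e$ and $y\ls\lambda\sqrt\rho$, so its contribution is bounded by
\[
C\lambda\|\sqrt\rho\,\phi_{\ne,y}\|\cdot\e\|\phi_y/y\|\ls\lambda PE.
\]

Next, $|c_1|\ls\e\varpi^2$ gives $\int|c_1|\phi_x^2\ls\e P^2$.

Since $y+\lambda\ls\lambda\jb\eta$, we have $|c_2|/\varpi\ls\e+\lambda\e/y+\jb Y^{-2}$. Hence $\int|c_2\phi_x\phi_y|\ls P(K+\lambda E)$.

Finally, $s'$ depends only on $y$. By \eqref{elem},
\[
\Big|\int s'\phi_x\phi_y\Big|=\Big|\int_{y<\lambda}s'\phi_x\phi_{\ne,y}-\int_{y>\lambda}s'\phi_{\ne}\phi_{xy}\Big|\ls\lambda P\cdot\lambda^{-1/2}N+KP .
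\]
Altogether $E^2\ls NK+\lambda^{1/2}N^2+\e^{-1}N\|L_\psi\phi\|_*$. Combining this with Lemma \ref{lempos} and absorbing $\lambda^{1/2}N^2$ gives the result.
\end{proof}

\subsection{Removal of the compact terms}

\begin{proof}[Proof of Proposition \ref{proplinear}]
Suppose the proposition fails. Then there is a sequence of data $(\e,\kappa,g,\psi,\phi)$, whose index we suppress, with $\psi\in\cA_M$ and
\begin{equation}\label{contra}
\e\to0,\qquad N=1,\qquad \e^{-1}\|L_\psi\phi\|_*\to0 .
\end{equation}
We pass to subsequences freely. Thus $\kappa\to\kappa_\infty$, which may be zero, and $g$ converges in $C^\infty$. The functions $m,U_0,s$ converge smoothly. By Proposition \ref{propprandtl}, $\sU-\Lambda$ converges in $\cS$, and the limit is again a positive solution of \eqref{prandtl}. In limit equations these letters denote the limits. We show that each of the three terms of $K$ tends to zero, which contradicts Lemma \ref{lemgarding}.

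We first record a consequence of \eqref{A2}. On a fixed compact strip in $\Omega$, $\omega$ is a constant plus $O(\e^2)$. By \eqref{basic}, if $\xi\in\cH$ and $\xi_x,\xi_y$ are supported in that strip, then
\begin{equation}\label{core}
\Big|\int\omega\{\phi,\xi\}\Big|\le C\e^2\int|\{\phi,\xi\}|,
\end{equation}
with $C$ depending on the strip.

\smallskip
{\noindent\bf Step 1: the mean flow in the core.}
By \eqref{elem}, $\e\|\phi_{\ne,y}\|\to0$. Moreover $\e\bar\phi_y$ is bounded in $H^1_0(0,1)$. Hence $\e\phi_y\to\zeta$ strongly in $L^2$ for some $\zeta=\zeta(y)\in H_0^1(0,1)$. Since $\e\Delta\phi$ is bounded in $L^2$ and $\e\phi_x\to0$, we also have $\e\Delta\phi\rightharpoonup\zeta'$ weakly in $L^2$.

Normalize $\psi=0$ on $y=0$. Then $\psi\to\psi_0=\int_0^yU_0$ uniformly, and in $C^2$ on compact strips. Let $k(y)$ be smooth with $k(1)=0$ and $k'\in C_c^\infty(0,1)$. Write $k=h\circ\psi_0$, where $h\in C^\infty(\R)$ and $h'$ has compact support in $(0,\psi_0(1))$.

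Far enough along the sequence, $\xi=h(\psi)$ belongs to $\cH$ and its first derivatives are supported in a fixed compact strip. We have $\|\xi\|_\cY=O(1)$ and $\Delta\xi\to k''$ uniformly. Furthermore $\{\psi,\xi\}=0$ and $|\{\phi,\xi\}|\le C(\e|\phi_y|+|\phi_x|)$. Divide \eqref{lin} by $\e$ and use \eqref{contra} and \eqref{core}. In the limit,
\[
\int_0^1m\zeta'k''\,dy=0 .
\]
So $m\zeta'$ is constant. As $m>0$ and $\zeta(0)=\zeta(1)=0$, we get $\zeta=0$. Thus $\e\|\phi_y\|\to0$.

\smallskip
{\noindent\bf Step 2: the nonzero frequencies in the core.}
By \eqref{elem}, $\phi_{\ne}$ is bounded in $H^1(\{y>\lambda\})$, and $\|\phi_{\ne}\|_{L^2(y<y_0)}\ls y_0+\lambda$ for every $y_0$. Hence $\phi_{\ne}\to\varphi$ strongly in $L^2(\Omega)$, where $\varphi\in H^1(\Omega)$, $\bar\varphi=0$ and $\varphi/(yd)\in L^2$. In particular $\varphi\in H^1_0(\Omega)$.

Fix $\xi\in C_c^\infty(\Omega)$. The first and third terms of \eqref{lin} are $O(\e)$, the third by \eqref{core}. The second term equals
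\[
\int\phi_{\ne}\,\Delta(s\xi_x)-\int\nabla\phi\cdot\nabla\big[m(U-U_0)\xi_x+mV\xi_y\big].
\]
The last integral is $O(\e\|\nabla\phi\|)$, which tends to zero by Step 1. Since $s>0$ in $\Omega$ and $\bar\varphi=0$, we obtain $\kappa_\infty^2\varphi_{xx}+\varphi_{yy}=0$. Testing with $\varphi$ gives $\varphi_y=0$, so $\varphi=0$. Thus $\|\phi_{\ne}\|\to0$.

\smallskip
{\noindent\bf Step 3: the Prandtl layer.}
For $0<Y<1/(2\e)$ put
\[
Q^\e(x,Y)=\e^{-1/2}\phi(x,1-\e Y),\qquad W^\e=\e^{3/2}w=m\,(Q^\e_{YY}+\e^2\kappa^2Q^\e_{xx}).
\]
Since $N=1$, the functions $Q^\e_{YY}$, $Q^\e_{xY}$ and $W^\e$ are bounded in $L^2(dx\,dY)$. Also $Q^\e=Q^\e_Y=0$ on $Y=0$. Hence on each $\T\times(0,l)$ we have $(Q^\e,Q^\e_Y)\to(Q,Q_Y)$ weakly in $H^1$ and strongly in $L^2$, and $W^\e\rightharpoonup m(1)Q_{YY}$ weakly in $L^2$. The limit satisfies
\[
Q_{YY},\,Q_{xY}\in L^2(\T\times\R_+),\qquad Q=Q_Y=0\ \text{ on }Y=0 .
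\]
By \eqref{A1}, \eqref{omform} and $V=\int_y^1U_x$, we have uniformly for bounded $Y$
\[
U\to\sU,\qquad \e^{-1}V\to\Pi_x,\qquad \e\omega\to-m(1)\sU_Y .
\]
Take $\xi=\e^{1/2}X(x,Y)$ with $X\in C_c^\infty(\T\times(0,\infty))$. Then $\|\xi\|_\cY=O(1)$, and \eqref{lin} equals
\[
\iint\Big[W^\e\big(X_{YY}+\e^2\kappa^2X_{xx}+UX_x-\e^{-1}VX_Y\big)-\e\omega\,\{Q^\e,X\}\Big]dx\,dY .
\]
Passing to the limit, we find that
\[
\{\Pi,Q_{YY}\}+\{Q,\sU_Y\}-Q_{YYYY}=0
\]
in distributions. Proposition \ref{proplinP}(i) gives $Q=0$. Using \eqref{elem} on $Y>l$, we conclude that
\[
\|\jb Y^{-2}\phi_y\|^2\le\iint_{Y<l}|Q^\e_Y|^2\,dx\,dY+l^{-2}\e^2\|\phi_y/d\|^2\le o(1)+Cl^{-2}.
\]
Since $l$ is arbitrary, the third term of $K$ also tends to zero.
\end{proof}

\section{Higher order estimates for the error equation}\label{sec4}

Fix $\psi^a$ from Proposition \ref{propapp} with $n=230$. We make no attempt to optimize the exponents in this section. For $t\in[0,1]$ consider
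\begin{equation}\label{error}
\cF(\psi^a+\phi)=(1-t)\cF(\psi^a),\qquad \phi\in\cH .
\end{equation}
Set
\[
A_k=\|\Delta\p_x^k\phi\|+\|\p_x^{k+1}\phi\|,\qquad [\phi]=\|\phi\|_{C^4}+\sum_{k\le17}A_k .
\]
There is a fixed $M_1$ such that $\psi^a+\phi$ and $\psi^a+\phi/2$ belong to $\cA_{M_1}$ whenever $\phi\in\cH$ is smooth and $[\phi]\le\e^2$. We use Proposition \ref{proplinear} with $M=M_1$.

\begin{proposition}\label{propapriori}
For small $\e$, every smooth solution of \eqref{error} with $[\phi]\le\e^2$ satisfies $[\phi]\ls\e^6$, uniformly in $t$.
\end{proposition}

The proof occupies the next two subsections.

\subsection{Estimates of tangential derivatives}
Define the symmetric form
\[
\jb{\cB(f,h),\xi}=\int m\Delta f\,\{h,\xi\}+\int m\Delta h\,\{f,\xi\},
\]
and the functions of $x$
\[
\mathfrak a(f)=\|\nabla^2f(x,\cdot)\|_{L^2(0,1)},\qquad \mathfrak b(f)=\|\nabla f_x(x,\cdot)\|_{L^\infty(0,1)} .
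\]

\begin{lemma}\label{lembil}
If $f,h$ are smooth and their first derivatives vanish on $y=0$, then
\[
\|\cB(f,h)\|_*\ls\|\mathfrak a(f)\mathfrak b(h)+\mathfrak b(f)\mathfrak a(h)\|_{L^2(\T)} .
\]
\end{lemma}

\begin{proof}
The product $h_y\xi$ vanishes on both walls. Hence
\[
\int m\Delta f\,\{h,\xi\}=\int\nabla f_x\cdot\nabla(mh_y\xi)-\int m\Delta f\,(h_{xy}\xi+h_x\xi_y).
\]
We have $|h_y|\le\sqrt y\,\mathfrak a(h)$ and $|h_x|\le y\,\mathfrak b(h)$, and \eqref{H2} gives $\|\xi\|\ls\|\xi\|_\cY$. The Cauchy--Schwarz inequality, first in $y$ and then in $x$, gives the bound for this term. The other term is symmetric.
\end{proof}

Let $\phi$ be as in Proposition \ref{propapriori}. For $f=\p_x^j\phi$ we have $\|\mathfrak b(f)\|_{L^2}^2\le2\|\nabla f_x\|\|\nabla f_{xy}\|$ and $\|\nabla f_x\|^2\le\|f_x\|\|\Delta f_x\|$. Together with \eqref{basic}, this gives
\begin{equation}\label{ab}
\|(\mathfrak a+\mathfrak b)(\p_x^j\phi)\|_{L^2(\T)}\ls A_j+A_j^{1/4}A_{j+1}^{3/4}.
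\end{equation}
By \eqref{ab}, the Sobolev embedding in $x$ and \eqref{psia},
\begin{equation}\label{ab2}
\sup_x(\mathfrak a+\mathfrak b)(\p_x^i\phi)\ls1\quad(i\le8),\qquad \sup_x(\mathfrak a+\mathfrak b)(\p_x^i\psi^a)\ls\e^{-1}\quad(i\le17).
\end{equation}

By \eqref{midpoint}, equation \eqref{error} reads $L_{\psi^a+\phi/2}\,\phi=-t\cF(\psi^a)$. Proposition \ref{proplinear} and \eqref{resid} give $A_0\ls\e^{228}$. For $1\le k\le17$, differentiating \eqref{error} in $x$ gives
\[
L_{\psi^a+\phi}\,\p_x^k\phi=-t\,\p_x^kR-\sum_{j<k}\binom kj\cB(\p_x^{k-j}\psi^a,\p_x^j\phi)-\frac12\sum_{0<j<k}\binom kj\cB(\p_x^{k-j}\phi,\p_x^j\phi).
\]
In each term of the last sum, one argument carries at most $8$ derivatives. Proposition \ref{proplinear}, Lemma \ref{lembil}, \eqref{ab} and \eqref{ab2} yield
\[
A_k\ls\e^{228}+\e^{-3}\sum_{j<k}\big(A_j+A_j^{1/4}A_{j+1}^{3/4}\big).
\]
By Young's inequality, $A_k\ls\e^{228}+\e^{-12}\sum_{j<k}A_j$. Therefore
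\begin{equation}\label{tang}
A_k\ls\e^{228-12k}\le\e^{24}\qquad(0\le k\le17).
\end{equation}

\subsection{Estimates of normal derivatives}
Let $\|f\|_{k,l}=\sum_{i\le k,\,j\le l}\|\p_x^i\p_y^jf\|$. Then $\|f\|_{L^\infty}\ls\|f\|_{1,1}$, and so $\|fh\|_{k,l}\ls\|f\|_{k+1,l+1}\|h\|_{k,l}$. By \eqref{tang}, $\|\phi\|_{17,2}\ls\e^{24}$.

Put $\psi=\psi^a+\phi$, $\omega^a=m\Delta\psi^a$, $w=m\Delta\phi$ and $H=\e^2w_y+\psi_xw$. In the interior, \eqref{error} says
\[
H_y=-\e^2\kappa^2w_{xx}+(\psi_yw)_x+\{\phi,\omega^a\}-tR .
\]
For each $x$ we have
\[
\|H\|_{L^2_y}\ls\|H_y\|_{L_y^2}+\Big|\int_0^1H\,y(1-y)\,dy\Big|.
\]
After an integration by parts, the last term is bounded by $C(\|w\|_{L^2_y}+\|\psi_xw\|_{L^2_y})$. The same holds for the $x$ derivatives of $H$.

Let $(k,l)$ be one of $(17,2)$, $(13,3)$, $(9,4)$. Using $\|w\|_{k-2,l-2}\ls\|\phi\|_{k,l}$, the product estimate and \eqref{psia}, we obtain
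\[
\|H\|_{k-4,l-2}+\|\psi_xw\|_{k-4,l-2}\ls(\e^{-4}+\|\phi\|_{k,l})\|\phi\|_{k,l}+\e^{230}.
\]
Since $w_y=\e^{-2}(H-\psi_xw)$ and $\phi_{yyy}=(w/m)_y-\kappa^2\phi_{xxy}$, it follows that
\[
\|\phi\|_{k-4,l+1}\ls\e^{-6}(1+\|\phi\|_{k,l})\|\phi\|_{k,l}+\e^{228}.
\]
Three applications give $\|\phi\|_{C^4}\ls\|\phi\|_{5,5}\ls\e^6$. Together with \eqref{tang}, this proves Proposition \ref{propapriori}. \qed

\section{Existence for the error equation and proof of the main result}\label{sec5}

\begin{proposition}\label{propexist}
There is $\e_0>0$, depending only on $r_*$ and $\mathscr G$, such that for $\e\le\e_0$ the problem \eqref{bc}, \eqref{weak} has a solution $\psi\in\cA_{M_1}$.
\end{proposition}

\begin{proof}
Choose $\e_0$ so that Proposition \ref{proplinear} applies with $M=M_1$ and Proposition \ref{propapriori} gives $[\phi]\le\e^2/2$. Now fix $\e\le\e_0$, $\kappa\ne0$ and $g$. The rest of the argument is qualitative, so its constants may depend on these parameters.

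Because $\kappa\neq0$, the form $\int m\Delta\phi\,\Delta\xi$ is an inner product on $\cH$ equivalent to that of $H^2$. Equation \eqref{error} is a stationary 2D Navier--Stokes system with smooth force and boundary data. By the standard regularity theory, its solutions in $\cH$ are smooth, and a set of solutions bounded in $H^2$ is bounded in every $H^k$. In particular, convergence of solutions in $H^2$ implies convergence in $C^\infty$.

Let $I$ be the set of $t\in[0,1]$ for which \eqref{error} has a solution with $[\phi]\le\e^2$. It contains $0$. It is closed by the compactness just described.

Let $t\in I$, with solution $\phi$. Then $[\phi]\le\e^2/2$. The operator $L_{\psi^a+\phi}:\cH\to\cH'$ is an isomorphism plus a compact operator. Its kernel consists of smooth functions, and is therefore trivial by Proposition \ref{proplinear}. So the operator is invertible. The implicit function theorem gives solutions for nearby $t$, and by continuity they satisfy $[\phi]\le\e^2$. Thus $I$ is open in $[0,1]$, and $1\in I$.
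\end{proof}

\begin{proposition}\label{propunique}
For every $M$ and $\e\le\e_1(M)$, the class $\cA_M$ contains at most one solution of \eqref{weak}, up to additive constants.
\end{proposition}

\begin{proof}
Let $\psi,\tilde\psi\in\cA_M$ be solutions, normalized so that $\phi=\tilde\psi-\psi\in\cH$. By \eqref{midpoint}, $L_{(\psi+\tilde\psi)/2}\,\phi=0$. Since $\cA_M$ is convex, Proposition \ref{proplinear} gives $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Recall that $\e\approx\sqrt\nu$, $|\kappa|r_m\approx1$ and $r\approx r_m\approx r_0$. Define $(u,v)$ by \eqref{uv}, with $\psi$ from Proposition \ref{propexist}. The upper bound for $v$ follows from \eqref{UV}. By \eqref{Best}, \eqref{Z1} and \eqref{Z2}, we have $\psi_y\gtrsim y\approx|r-r_s|$ for small $\e$. This gives the lower bound for $u$. Next,
\[
\frac{u-u^e}{r_m}=\frac{r_m\chi_1U_0}{r\Lambda}\big(\sU(x,Y)-\Lambda\big)+\frac{r_m}rZ=\sU(x,Y)-\Lambda+O(\e),
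\]
because the factor in front of $\sU-\Lambda$ is $1+O(\e Y)$. The variables
\[
Y=\frac{r_m|\log(r/r_m)|}{\sqrt\nu},\qquad Y'=\frac{|r-r_m|}{\sqrt\nu}
\]
satisfy $Y\approx Y'$ and $|Y-Y'|\ls\e Y^2$. Hence $|\sU(x,Y)-\sU(x,Y')|\ls\e$, and \eqref{estimain} follows.

For $Y\le1$ we have $V=\int_y^1U_x=\e\Pi_x(x,Y)+O(\e^2)$. Since $\Pi_{xY}(x,0)=g'(x)$, the function $\Pi_x$ does not vanish identically on $Y\le1$ unless $g$ is constant. This gives the lower bound for $\|v\|_{L^\infty}$.
\end{proof}

\section{Construction of approximate solutions}\label{sec6}

All constructions in this section are uniform. That is, data bounded in $\cS$ or $C^\infty$ produce solutions bounded in the stated spaces, uniformly for $g\in\mathscr G$ and $|\kappa|\le r_*^{-1}$. We use the operator
\[
T_\alpha h=(\alpha h)_x-h_{zz},\qquad (x,z)\in\T\times\R_+,
\]
which is studied in Lemma \ref{lempar}.

\subsection{The Prandtl system and its solvability}

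\begin{proposition}\label{propprandtl}
For $g\in\mathscr G$, problem \eqref{prandtl} has a unique positive solution with $\sU-\Lambda\in\cS$. It satisfies $\min g\le\sU\le\max g$, and $\sU-\Lambda$ stays in a bounded subset of $\cS$.
\end{proposition}

\begin{proof}
In the von Mises variables $(x,z)$, with $z=\Pi(x,Y)$, we have
\begin{equation}\label{mises}
\{\Pi,\cdot\}=\sU\,\p_x|_z,\qquad \p_Y=\sU\,\p_z .
\end{equation}
So $\mathsf u(x,z)=\sU(x,Y)$ has to solve
\begin{equation}\label{pme}
2\mathsf u_x=(\mathsf u^2)_{zz},\qquad \mathsf u(x,0)=g(x).
\end{equation}
Let $g_-=\min g$ and $g_+=\max g$. We use the following classical facts, see \cite{LSU} and \cite[Chapter 3]{Va}. For smooth compatible data with values in $[g_-,g_+]$, the initial-Dirichlet problem for this equation on $\{x>0,\ 0<z<l\}$ has a unique smooth solution. The solution takes values in $[g_-,g_+]$ and depends monotonically on the data. The local H\"older and Schauder estimates bound each of its derivatives on $\{x\ge1,\ z\le l-1\}$ in terms of $g_\pm$ and the data on $z=0$ only.

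Take the value $g_-$ on $x=0$ and on $z=l$. On $z=0$ take $g_-+\vartheta(x)(g(x)-g_-)$, where $\vartheta$ is smooth and nondecreasing, vanishes near $0$, and equals $1$ for $x\ge1$. By comparison, $\mathsf u(x+2\pi,z)\ge\mathsf u(x,z)$. Hence $\mathsf u(x+2\pi k,z)$ converges, as $k\to\infty$, to a periodic solution. Letting $l\to\infty$ along a subsequence gives a solution of \eqref{pme} on $\T\times\R_+$ with values in $[g_-,g_+]$ and with all derivatives bounded.

By \eqref{pme}, the mean of $\mathsf u^2$ is affine in $z$. It is also bounded, so it equals $\Lambda^2$. Thus $h=\mathsf u^2-\Lambda^2$ has zero mean, and $T_\alpha h=0$ with $\alpha=2/(\mathsf u+\Lambda)$. Lemma \ref{lempar}(i), applied to $h-e^{-z}(g^2-\Lambda^2)$, shows that $h\in\cS$. Hence $\mathsf u-\Lambda\in\cS$.

We return to the original variables through $Y=\int_0^z\mathsf u^{-1}dz'$. This change of variables and its inverse have bounded derivatives of every positive order, and $Y\approx z$. So it preserves $\cS$, and existence follows.

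If $\mathsf u_1,\mathsf u_2$ correspond to two solutions, then $h=\mathsf u_1^2-\mathsf u_2^2$ has zero mean and vanishes on $z=0$. It solves $T_\alpha h=0$ with $\alpha=2/(\mathsf u_1+\mathsf u_2)$. So $h=0$ by Lemma \ref{lempar}(i).
\end{proof}

\subsection{The linearized Prandtl system and its solvability}
Let
\[
\cL Q=\{\Pi,Q_{YY}\}+\{Q,\sU_Y\}-Q_{YYYY}.
\]

\begin{proposition}\label{proplinP}
{\rm(i)} Suppose that $Q,Q_Y\in H^1(\T\times(0,l))$ for all $l$, that both vanish on $Y=0$, and that $Q_{xY},Q_{YY}\in L^2(\T\times\R_+)$. If $\cL Q=0$ in distributions, then $Q=0$.

{\rm(ii)} For $F\in\cS$ and $b\in C^\infty(\T)$ there are a constant $c$ and a smooth function $Q$ with
\[
\cL Q=F,\qquad Q=Q_Y=0\ \text{ on }Y=0,\qquad Q_Y-b-c\in\cS .
\]
\end{proposition}

\begin{proof}
We have $\cL=\p_Y\mathcal M$, where
\[
\mathcal MQ=\sU Q_{xY}-\Pi_xQ_{YY}+\sU_xQ_Y-\sU_YQ_x-Q_{YYY}.
\]
We claim that, in von Mises variables,
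\begin{equation}\label{conj}
\mathcal MQ=\sU\,T_{1/\sU}\,h,\qquad h=\sU Q_Y-\sU_YQ=\sU^2(Q/\sU)_Y .
\end{equation}
Put $\beta_1=\sU_Y/\sU$ and $\beta_2=\sU_{YY}/\sU$. Then $h/\sU=Q_Y-\beta_1Q$ and $h_z=Q_{YY}-\beta_2Q$. By \eqref{mises},
\[
\sU\,T_{1/\sU}h=\{\Pi,Q_Y\}-\sU_YQ_x-Q_{YYY}+(\beta_2+\beta_1\Pi_x)Q_Y+\big(\p_Y\beta_2-\{\Pi,\beta_1\}\big)Q .
\]
Equation \eqref{prandtl} says that $\beta_2+\beta_1\Pi_x=\sU_x$, or equivalently $\{\Pi,\log\sU\}=\beta_2$. Differentiating the second form in $Y$ gives $\{\Pi,\beta_1\}=\p_Y\beta_2$. This proves \eqref{conj}, for distributions as well as for smooth functions.

(i) The $L^2_x$ norms of $Q,Q_x,Q_Y$ grow at most polynomially in $Y$, and $\Pi_x$ is bounded. So the first four terms of $\mathcal MQ$ lie in $L^2(\T\times\R_+)$, and the last is the $Y$ derivative of an $L^2$ function. On the other hand, $\mathcal MQ$ does not depend on $Y$. Pairing it with $X(x,Y-l)$ for a test function $X$ and letting $l\to\infty$ shows that $\mathcal MQ=0$.

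Thus $T_{1/\sU}h=0$. Here $h$ is tempered in the sense of the Appendix, $h=0$ on $z=0$, and $h_z\in L^2$. The mean of $h$ at fixed $z$ is affine, vanishes at $0$, and has a square integrable derivative. So it is zero. Lemma \ref{lempar}(i) gives $h=0$. Hence $Q/\sU$ is independent of $Y$, and $Q=0$.

(ii) Let $k(Y)$ be smooth, vanish near $0$, and equal $Y$ for $Y\ge1$. Then $\cL(bk)\in\cS$, so after subtracting $bk$ we may assume $b=0$. By Lemma \ref{lempar}(ii) there is $h\in\R+\cS$ with $h|_{z=0}=0$ and
\[
T_{1/\sU}h=-\sU^{-1}\int_Y^\infty F\,dY'.
\]
By \eqref{conj}, the function $Q=\sU\int_0^Yh\,\sU^{-2}\,dY'$ has all the required properties.
\end{proof}

\subsection{The layer at the wall at rest and its solvability}
This layer is linear, as in \cite{FPZ}. We include a proof of the form we need.

\begin{proposition}\label{propairy}
For $F\in\cS$ and $b\in C^\infty(\T)$ there are $\Theta\in\cS$ and a constant $\hat c$ with
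\[
a\eta\,\Theta_{x\eta\eta}-\p_\eta^4\Theta=F,\qquad \Theta_\eta(x,0)+b+\hat c=0 .
\]
\end{proposition}

\begin{proof}
It suffices to find $W=\Theta_{\eta\eta}\in\cS$ with $a\eta W_x-W_{\eta\eta}=F$ and $(\int_0^\infty W\,d\eta)_{\ne}=b_{\ne}$. The zero Fourier mode is obtained by integrating twice from infinity.

For a mode $n\ne0$, the substitution $t=(a|n|)^{1/3}\eta$ leads to an equation $\pm itW-W''=f$. After multiplication by $1\mp i$, its quadratic form has real part $\int t|W|^2+|W'|^2$, which also controls $\int|W|^2$. The Lax--Milgram lemma gives a solution with $W(0)=0$. The same energy estimate with the weight $\min(t,l)^{2k}$, $l\to\infty$, bounds all moments inductively, and the equation then bounds all derivatives. So this solution operator is continuous on rapidly decreasing smooth functions.

The homogeneous equation has the rapidly decreasing solution $\operatorname{Ai}(e^{\pm i\pi/6}t)$, whose integral over $\R_+$ is $\frac13e^{\mp i\pi/6}\ne0$. We add the multiple of it which produces the prescribed integral. Every seminorm loses at most a power of $|n|$ in this process, so the Fourier series converges in $\cS$.
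\end{proof}

\subsection{Equations for the higher order expansions}
Let $\tau=\e^{1/3}$. We seek a formal solution
\begin{equation}\label{ansatz}
\psi\sim\sum_{j\ge0}\tau^j\big[\psi_j(x,y)-\e\,\Phi_j(x,Y)+\tau^2\,\Theta_j(x,\eta)\big],\qquad \Phi_j,\Theta_j\in\cS,
\end{equation}
in which each $m\Delta\psi_j$ is constant. Terms with a negative index are zero. The boundary conditions \eqref{bc} become
\begin{equation}\label{match}
\begin{aligned}
&\p_y\psi_j+\p_Y\Phi_j=g\,\delta_{j0},&&(\psi_j-\Phi_{j-3})_{\ne}=0&&\text{on }y=1,\\
&\p_y\psi_j+\p_\eta\Theta_j=0,&&(\psi_j+\Theta_{j-2})_{\ne}=0&&\text{on }y=0 .
\end{aligned}
\end{equation}

Near $y=1$, Taylor expansion gives $\psi-\psi|_{y=1}\sim-\e\sum\tau^j\Pi_j$, where
\[
\Pi_j=\Phi_j-\Phi_j(x,0)-\sum_{l\ge1}\frac{(-Y)^l}{l!}\,\p_y^l\psi_{j+3-3l}(x,1).
\]
The vorticity there is a constant minus $\e^{-1}W$, and the vorticity equation becomes
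\begin{equation}\label{outer}
\Big\{\sum\tau^j\Pi_j,W\Big\}=(\p_Y^2+\tau^6\kappa^2\p_x^2)W,\qquad W=m(1-\tau^3Y)\,(\p_Y^2+\tau^6\kappa^2\p_x^2)\sum\tau^j\Phi_j .
\end{equation}
Near $y=0$ we have $\psi-\psi|_{y=0}\sim\tau^2\sum\tau^j\hat\Pi_j$, where
\[
\hat\Pi_j=\Theta_j-\Theta_j(x,0)+\sum_{l\ge1}\frac{\eta^l}{l!}\,\p_y^l\psi_{j+2-2l}(x,0).
\]
The vorticity there is a constant plus $\tau^{-2}\hat W$, and
\begin{equation}\label{inner}
\Big\{\sum\tau^j\hat\Pi_j,\hat W\Big\}=\tau^2(\p_\eta^2+\tau^4\kappa^2\p_x^2)\hat W,\qquad \hat W=m(\tau^2\eta)\,(\p_\eta^2+\tau^4\kappa^2\p_x^2)\sum\tau^j\Theta_j .
\end{equation}
In \eqref{outer} and \eqref{inner}, the function $m$ is evaluated at the indicated point and expanded in powers of $\tau$.

We start with
\[
\psi_0=\int_0^yU_0,\qquad \Phi_0=-\int_Y^\infty(\sU-\Lambda),\qquad \Theta_0=0,
\]
and we let all terms with $j=1,2$ vanish. Then $\Pi_0=\Pi$, $\Pi_1=\Pi_2=0$, $\hat\Pi_0=\hat\Pi_1=0$ and $\hat\Pi_2=a\eta^2/2$. So \eqref{match} and \eqref{outer} hold through order $2$, and \eqref{inner} holds through order $4$.

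Let $j\ge3$, and suppose that all terms of index less than $j$ are known. The coefficient of $\tau^j$ in \eqref{outer} and the coefficient of $\tau^{j+2}$ in \eqref{inner} are
\begin{equation}\label{orderj}
\cL\big[\Phi_j-\Phi_j(x,0)+Y\p_y\psi_j(x,1)\big]=F_j,\qquad a\eta\,\p_x\p_\eta^2\Theta_j-\p_\eta^4\Theta_j=\hat F_j .
\end{equation}
Here $F_j$ and $\hat F_j$ involve only terms of index less than $j$. Each of their summands has one factor in $\cS$, coming from $W$ or $\hat W$, and its other factors grow at most polynomially with all derivatives. Hence $F_j,\hat F_j\in\cS$. We solve \eqref{match} and \eqref{orderj} in four steps.

\begin{enumerate}
\item Let $\psi_{j,\ne}$ solve $\Delta\psi_{j,\ne}=0$ with the Dirichlet data given by \eqref{match}. Its Fourier modes are combinations of $\sinh(\kappa ny)/\sinh(\kappa n)$ and $\sinh(\kappa nd)/\sinh(\kappa n)$. The $k$-th derivatives of these functions are bounded by $C_k\jb{\kappa n}^k$, so the bounds are uniform as $\kappa\to0$.
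\item Apply Proposition \ref{proplinP}(ii) with $F=F_j$ and $b=\p_y\psi_{j,\ne}(x,1)$, obtaining $Q$ and $c_j$. Put $\Phi_j=-\int_Y^\infty(Q_Y-b-c_j)$. Then $Q=\Phi_j-\Phi_j(x,0)+Y(b+c_j)$.
\item Apply Proposition \ref{propairy} with $F=\hat F_j$ and $b=\p_y\psi_{j,\ne}(x,0)$, obtaining $\Theta_j$ and $\hat c_j$.
\item Put $\bar\psi_j=\hat c_jy+(c_j-\hat c_j)\psi_0/\Lambda$. Then $m\bar\psi_j''$ is constant, $\bar\psi_j'(0)=\hat c_j$ and $\bar\psi_j'(1)=c_j$.
\end{enumerate}
With $\psi_j=\bar\psi_j+\psi_{j,\ne}$, both \eqref{match} and \eqref{orderj} hold. This completes the induction.

\subsection{Approximate solutions}

\begin{proof}[Proof of Proposition \ref{propapp}]
Let $J=6n+3$ and
\begin{align*}
\psi^a={}&\sum_{j\le J}\tau^j\big[\psi_j-\e\chi_1\Phi_j+\tau^2\chi_0\Theta_j\big]\\
&+\chi_1\sum_{j=J-2}^J\tau^{j+3}\Phi_j(x,0)-\chi_0\sum_{j=J-1}^J\tau^{j+2}\Theta_j(x,0).
\end{align*}
By \eqref{match}, $\psi^a$ satisfies \eqref{bc} exactly, and \eqref{psia} is immediate. The second line is $O(\tau^{J+1})$ in every $C^k$. So is every term in which a derivative falls on a cutoff. Up to such terms,
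\[
\psi^a_y-U_0B=\chi_1\Big(1-\frac{U_0}\Lambda\Big)(\sU-\Lambda)+\sum_{j=3}^J\tau^j\big(\p_y\psi_j+\chi_1\p_Y\Phi_j+\chi_0\p_\eta\Theta_j\big).
\]
Since $1-U_0/\Lambda$ is $\e Y$ times a smooth function of $y$, this gives \eqref{A1}. The $\psi_j$ contribute only a constant to $\omega^a=m\Delta\psi^a$. Therefore
\[
|\omega^a_x|+|\omega^a_y|\ls\e^{-2}\jb Y^{-4}+\e^{-1/3}\jb\eta^{-4}+\tau^{J+1},
\]
which gives \eqref{A2}.

Let $R=\e^2\Delta\omega^a-\{\psi^a,\omega^a\}$. On $1/4\le y\le3/4$, $\omega^a$ is a constant plus $O(\tau^{J+1})$ in every $C^k$, so $R=O(\tau^{J+1})$ in every $C^k$.

On $y\ge3/4$, equation \eqref{outer} holds through order $J$. The Taylor remainders are $O(\tau^{J+1})$ times a power of $\jb Y$, and each is multiplied by a rapidly decreasing profile. So $R=O(\e^{-1}\tau^{J+1})$ there, together with all its $(x,Y)$ derivatives.

On $y\le1/4$, equation \eqref{inner} holds through order $J+2$. In the same way, $R=O(\tau^{J+1})$ there, together with all its $(x,\eta)$ derivatives. Hence
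\[
\|R\|_{C^n}\ls\e^{-1-n}\tau^{J+1}\le\e^n.
\]

Integration by parts gives the identity in \eqref{resid} with $\gamma=\e^2\int_\T\omega^a_y(x,0)\,dx$. To bound $\gamma$, take $\xi=\xi(y)$ equal to $1$ for $y\le1/3$ and to $0$ for $y\ge2/3$. Since $\omega^a$ is constant on $1/3\le y\le2/3$, we have $\jb{\cF(\psi^a),\xi}=0$. Thus $|\gamma|\ls\|R\|_{L^\infty}$.
\end{proof}

\section{Appendix}

We call a function $h$ on $\T\times\R_+$ \emph{tempered} if $\jb z^{-l}(|h|+|h_x|+|h_z|)\in L^2$ for some $l$.

\begin{lemma}\label{lempar}
Let $\alpha$ be smooth on $\T\times[0,\infty)$ and bounded together with all its derivatives, and let $\inf\alpha>0$.

{\rm(i)} If $f\in\cS$ and $\bar f=0$, there is exactly one tempered $h$ with $T_\alpha h=f$, $h|_{z=0}=0$ and $\bar h=0$. It belongs to $\cS$.

{\rm(ii)} If in addition $\alpha_x\in\cS$, then for every $f\in\cS$ there is $h\in\R+\cS$ with $T_\alpha h=f$ and $h|_{z=0}=0$.

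The bounds for $h$ depend only on $\inf\alpha$ and on the assumed bounds for $\alpha$ and $f$.
\end{lemma}

\begin{proof}
(i) Let $\mathcal X$ be the space of functions $h$ with $\bar h=0$, $h|_{z=0}=0$ and
\[
\|h\|_{\mathcal X}=\|h\|+\|h_x\|+\|h_z\|+\|h_{zz}\|<\infty.
\]
Let $\p_x^{-1}$ be the antiderivative with zero mean. For $h\in\mathcal X$, Fourier series in $x$ show that $\int h_{zz}\,\p_x^{-1}h=\int h_{zz}h_x=0$. Hence
\[
-\int T_\alpha h\;\p_x^{-1}h=\int\alpha h^2,\qquad \int T_\alpha h\;h_x=\int\alpha h_x^2+\int\alpha_xhh_x .
\]
The first identity bounds $\|h\|$ by $C\|T_\alpha h\|$. The second then bounds $\|h_x\|$, and the equation bounds $\|h_{zz}\|$. So
\begin{equation}\label{Xest}
\|h\|_{\mathcal X}\le C\|T_\alpha h\| .
\end{equation}
This holds uniformly for the coefficients $1-t+t\alpha$, $0\le t\le1$. For $\alpha=1$, Fourier series show that $T_\alpha$ maps $\mathcal X$ onto the $L^2$ functions with zero mean. By the method of continuity the same is true for the given $\alpha$. This proves existence.

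Now let $h$ be any tempered solution, and put $\Xi=(l+z)^ke^{-\delta z}$ with $\delta>0$. By the equation, $\Xi h\in\mathcal X$. Moreover
\[
T_\alpha(\Xi h)=\Xi f-2\frac{\Xi'}\Xi(\Xi h)_z+\Big(2\frac{(\Xi')^2}{\Xi^2}-\frac{\Xi''}\Xi\Big)\Xi h .
\]
If $l$ is large in terms of $k$ and $\delta$ is small, the last two terms can be absorbed in \eqref{Xest}. Letting $\delta\to0$ gives
\[
\|(l+z)^kh\|_{\mathcal X}\le C\|(l+z)^kf\|.
\]
This proves uniqueness and decay. Applying the same estimate to difference quotients in $x$ gives, inductively, the corresponding bounds for all $\p_x^ih$. The equation then controls all $z$ derivatives. Hence $h\in\cS$.

(ii) Put $h_0(z)=\int_0^z\int_{z'}^\infty\bar f\,dz''\,dz'$, so that $h_0\in\R+\cS$. The function $f-T_\alpha h_0=f_{\ne}-\alpha_xh_0$ lies in $\cS$ and has zero mean. Add to $h_0$ the solution given by (i) for this right-hand side.
\end{proof}

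\end{document}
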